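\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\title{The time-dependent geometric control condition for damping with no regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Li}{L_\infty}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\inter}{int}

\begin{document}
\maketitle

\begin{abstract}
For bounded, uniformly continuous damping on a closed manifold, Kleinhenz showed that exponential decay of damped waves is equivalent to a time-dependent geometric control condition. We prove this equivalence for damping which is only measurable and uniformly integrable in time, and whose oscillation in space is small on average along rays. The manifold may have a boundary. Neither hypothesis can be dropped on any closed manifold. In particular, for smooth bounded damping the control condition implies no decay rate at all. For a class containing the uniformly continuous dampings we also determine the best exponential rate, extending a formula of Lebeau.
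\end{abstract}

\section{Introduction}
Let $(M,g)$ be a smooth, compact, connected Riemannian manifold and put $A=-\Delta_g$. If $\p M\neq\emptyset$ we impose Dirichlet or Neumann conditions, and assume that no generalized bicharacteristic has contact of infinite order with the boundary. A \emph{ray} is a unit-speed geodesic $\gamma:\R\to M$, generalized in the sense of \cite{MS} when there is a boundary. A \emph{damping} is a Borel function $W\ge0$ on $M\times[0,\infty)$ such that $m(t)=\sup_xW(x,t)$ is locally integrable. We study finite energy solutions of
\begin{equation}\label{DW}
(\p_t^2+A+2W(x,t)\p_t)u=0,\qquad E(u,t)=\frac12\int_M|\nabla u|^2+|\p_tu|^2\,dx.
\end{equation}
The question is whether there are $C,c>0$ such that every solution satisfies
\begin{equation}\label{decay}
E(u,t_0+t)\le Ce^{-ct}E(u,t_0),\qquad t_0,t\ge0.
\end{equation}
For $V\ge0$ define
\[
L(V,T)=\inf_{t_0\ge0,\,\gamma}\frac1T\int_{t_0}^{t_0+T}V(\gamma(t),t)\,dt,\qquad \Li(V)=\lim_{T\to\infty}L(V,T)=\sup_{T>0}L(V,T).
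\]
The limit and the supremum agree because $TL(V,T)$ is superadditive.

\begin{assumption}[Time-dependent geometric control condition]\label{TGCC}
$\Li(W)>0$.
\end{assumption}

Kleinhenz \cite[Theorem 1.1]{K} proved that \eqref{decay} is equivalent to Assumption \ref{TGCC} when $\p M=\emptyset$ and $W$ is bounded and uniformly continuous in $(x,t)$. We show that no regularity in time is needed, and that boundedness and continuity in space can be replaced by integrated conditions. Set
\[
W^-_\delta(x,t)=\inf_{d(x,y)<\delta}W(y,t),\qquad W^+_\delta(x,t)=\sup_{d(x,y)<\delta}W(y,t).
\]
Such suprema and infima are universally measurable, so all integrals below are defined.

\begin{assumption}[Uniform integrability]\label{UI}
$\displaystyle\lim_{K\to\infty}\sup_{t_0\ge0}\int_{t_0}^{t_0+1}(m(t)-K)_+\,dt=0$.
\end{assumption}

\begin{assumption}[Small spatial oscillation along rays]\label{osc}
\[
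\lim_{\delta\to0}\ \sup_{t_0\ge0,\,\gamma}\int_{t_0}^{t_0+1}(W_\delta^+-W_\delta^-)(\gamma(t),t)\,dt=0.
\]
\end{assumption}

\begin{theorem}\label{main}
Let $W$ satisfy Assumptions \ref{UI} and \ref{osc}. Then \eqref{decay} holds if and only if $W$ satisfies Assumption \ref{TGCC}.
\end{theorem}

\begin{remark}
Assumptions \ref{UI} and \ref{osc} hold in each of the following cases.
\begin{enumerate}
\item $W$ is bounded and the functions $W(\cdot,t)$ are equicontinuous. This contains the theorem of \cite{K} and allows arbitrary switching in time.
\item $\sup_{t_0}\int_{t_0}^{t_0+1}\|W(\cdot,t)\|_{C^\theta}^p\,dt<\infty$ for some $\theta>0$ and $p>1$.
\item $W=b(t)a(x)$ with $a,b$ bounded, and each ray spends zero time in the set where $a$ is discontinuous. This follows from compactness of the set of rays and dominated convergence.
\end{enumerate}
\end{remark}

We deduce Theorem \ref{main} from a result which involves no continuity in either variable.

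\begin{theorem}\label{general}
Let $W$ be any damping.
\begin{enumerate}
\item If \eqref{decay} holds, then $\inf_{\delta>0}\Li(W_\delta^+)>0$.
\item If $\sup_{t_0}\int_{t_0}^{t_0+1}m\,dt<\infty$ and $\Li(\min(W_\delta^-,1))>0$ for some $\delta>0$, then \eqref{decay} holds.
\end{enumerate}
\end{theorem}

One might hope that the equivalence holds for every bounded continuous damping. This is false on every closed manifold.

\begin{theorem}\label{sharp}
Suppose $\p M=\emptyset$. Each of the following occurs for some smooth damping satisfying Assumption \ref{TGCC}.
\begin{enumerate}
\item Given a positive function $r(t)\to0$: $0\le W\le1$, and some solution has
\[
\limsup_{t\to\infty}E(u,t)/r(t)=\infty.
\]
\item Given a positive function $\Theta(t)\to\infty$: $0\le W\le 1$, $|\nabla_{x,t}W(x,t)|\le\Theta(t)$, and \eqref{decay} fails.
\item $W$ depends only on $t$, $\sup_{t_0}\int_{t_0}^{t_0+1}W\,dt<\infty$, and the energy of some solution does not tend to $0$.
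\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By parts 1 and 2, Assumption \ref{osc} cannot be removed from Theorem \ref{main}. A bounded spatial Lipschitz constant is enough, and no growth of it can be allowed. By part 3, Assumption \ref{UI} cannot be weakened to a uniform $L^1$ bound.
\item We do not obtain a criterion for arbitrary bounded measurable damping. Already for autonomous damping this is the subject of a conjecture of Burq and G\'erard \cite{BG20}.
\end{enumerate}
\end{remark}

We turn to the best rate. Let $\alpha$ be the supremum of the $c\ge0$ for which \eqref{decay} holds with some $C$. For continuous $W$, \cite[Theorem 1.2]{K} gives $\alpha\le2\Li(W)$. To obtain an equality, call $V$ a \emph{limit damping} if $W(\cdot,t_n+\cdot)\to V$ in $L^1_{\rm loc}(\R;C(M))$ for some $t_n\to\infty$. Let $D\in[0,\infty]$ be the infimum of the $\beta\ge0$ such that, for some limit damping $V$, there is a solution on $M\times\R$ of
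\[
(\p_t^2+A+2V\p_t)u=0\qquad\text{with}\qquad 0<\sup_{t\in\R}e^{\beta t}E(u,t)<\infty.
\]

\begin{theorem}\label{rate}
Suppose $\p M=\emptyset$ and the translates $W(\cdot,t_0+\cdot)$, $t_0\ge0$, form a precompact subset of $L^1(0,1;C(M))$. Then
\[
\alpha=\min\big(D,\,2\Li(W)\big).
\]
If $\alpha<2\Li(W)$, the infimum defining $D$ is attained.
\end{theorem}

\begin{remark}
The hypothesis holds if $W$ is bounded and uniformly continuous, or if $W\in L^1_{\rm loc}([0,\infty);C(M))$ is periodic. For autonomous $W$, an eigenmode $e^{zt}v(x)$ with $z\ne0$ is admissible with $\beta=-2\Re z$. So $D$ takes the place of the spectral term in Lebeau's formula \cite{Leb}. Section \ref{s:fast} shows that some compactness in time is needed here.
\end{remark}

The decay in Theorem \ref{general} comes from an observability inequality for the wave equation
\begin{equation}\label{WE}
(\p_t^2+A)\psi=0,
\end{equation}
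whose conserved energy we write as $E(\psi)$. Its constant is uniform over a class of measurable weights.

\begin{proposition}\label{obs}
Given $T,\delta,c>0$ there is $C>0$ with the following property. If $V:M\times[0,T]\to[0,1]$ is Borel and $\int_0^TV_\delta^-(\gamma(t),t)\,dt\ge c$ for every ray $\gamma$, then all solutions of \eqref{WE} satisfy
\[
E(\psi)\le C\int_0^T\!\!\int_MV|\p_t\psi|^2\,dx\,dt.
\]
\end{proposition}

\subsection{Functional Analysis Framework}
Let $H=D(A^{1/2})$, with dual $H'$, and give $(H/\ker A)\times L^2$ the norm $E^{1/2}$. Duhamel's formula solves \eqref{DW} in both time directions and defines invertible propagators $U_W(t,s)$ on this space. For $s\le t$,
\begin{equation}\label{energy}
E(u,s)-E(u,t)=2\int_s^t\!\!\int_MW|\p_tu|^2.
\end{equation}
Hence $U_W(t,s)$ is a contraction, and Gr\"onwall's inequality and Duhamel's formula give
\begin{equation}\label{prop}
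\|U_W(t,s)^{-1}\|\le e^{2\int_s^tm},\qquad \|U_W(t,s)-U_V(t,s)\|\le2\int_s^t\|W-V\|_{L^\infty(M)}.
\end{equation}
Unmarked norms of functions on $M$ are $L^2$ norms.

\subsection{Literature Review}
For autonomous damping, the link between geometric control and exponential decay is due to \cite{Ral69,RT74,BLR}, and the best rate was found in \cite{Leb}. Time-periodic damping was treated in \cite{RT75,LRLTT,PS}. The paper \cite{K} removed periodicity by applying the Arzel\`a--Ascoli theorem to the translates of $W$, which is where uniform continuity enters. It also points to the lack of a stationary operator as the obstacle to extending \cite{Leb}. Related control conditions give local energy decay on asymptotically flat spacetimes \cite{KM,AT}. We keep the compactness strategy of \cite{K} and the reduction to observability of \cite{Har}, but our translates converge only weakly.

Switching in time has been studied under the names on-off damping \cite{MV,HMV} and persistent excitation. Hante, Sigalotti and Tucsnak \cite{HST} obtained exponential decay for measurable persistently exciting signals when the damping acts on the whole domain, and showed that it can fail for localized damping. Lemma \ref{trig} is a mode-by-mode estimate of the kind used in \cite{HMV,HST}. The new step is to localize it in space, which is done in Lemma \ref{local}.

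Niu, Wang and Xiang \cite{NWX} discovered that on the circle a measurable space-time set can satisfy geometric control without being observable, because two square waves cancel on a checkerboard. This was pursued on the interval \cite{HX}, the disc \cite{X} and smooth bounded domains \cite{NX}. These papers concern a fixed observation interval. Theorem \ref{sharp} uses their cancellation, but has to sustain it for arbitrarily long times, through caustics, with the constants in the control condition held fixed.

Finally, the detection of exponential rates by bounded entire solutions of limiting equations comes from the theory of Sacker and Sell \cite{SS}. Theorem \ref{rate} combines this idea with the high frequency analysis of \cite{RT75,Leb}.

\subsection{Outline}
Section \ref{s:lower} contains the lower bounds: part 1 of Theorem \ref{general}, and Theorem \ref{sharp}. Proposition \ref{obs} is proved in Section \ref{s:obs}. Section \ref{s:upper} completes the proofs of Theorems \ref{main}, \ref{general} and \ref{rate}. Section \ref{s:ex} gives two examples. Appendix \ref{app} collects the standard facts about the wave equation that we use.

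\section{Lower bounds on uniform stabilization}\label{s:lower}
We start with the necessary condition.

\begin{proof}[Proof of Theorem \ref{general}, part 1]
Choose $T$ with $Ce^{-cT}\le1/2$. Fix $t_0,\gamma,\delta$, put $I=[t_0,t_0+T]$, and take $\psi_k$ from Lemma \ref{conc}. Apply \eqref{decay}, \eqref{energy} and Lemma \ref{compare} to the solution of \eqref{DW} with the same data as $\psi_k$ at $t_0$. This gives
\[
\frac14\le\int_I\!\int_MW|\p_t\psi_k|^2\le2\int_IW_\delta^+(\gamma(t),t)\,dt+\int_Im(t)\int_{d(x,\gamma(t))\ge\delta}|\p_t\psi_k|^2\,dx\,dt.
\]
The last inner integral is at most $2$ and tends to $0$ in measure, so the last term tends to $0$. Thus $\Li(W_\delta^+)\ge1/(8T)$ for all $\delta$.
\end{proof}

In the rest of this section $\p M=\emptyset$. Parts 1 and 2 of Theorem \ref{sharp} rest on the following statement, in which $T_0$ and $c_0$ do not depend on $T$.

\begin{proposition}\label{block}
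There are $T_0,c_0>0$ such that for all $T\ge T_0$ and $\e>0$ there are a solution $\psi$ of \eqref{WE} with $E(\psi)=1$ and a closed set $K\subset M\times[0,T]$ satisfying
\begin{enumerate}
\item $|\{t\in I':(\sigma(t),t)\in K\}|\ge c_0$ for every ray $\sigma$ and every interval $I'\subset[0,T]$ of length $T_0$;
\item $\iint_K|\p_t\psi|^2\le\e$.
\end{enumerate}
\end{proposition}

The model is a string with velocity $F(\theta+t)-F(\theta-t)$, where $F=\operatorname{sgn}\sin$. Since
\begin{equation}\label{sines}
\sin(\theta+t)\sin(\theta-t)=\sin^2\theta-\sin^2t,
\end{equation}
the string is at rest where $\sin^2t<\sin^2\theta$. Let $F_N(\theta)=\sum c_k\sin k\theta$ be the partial Fourier sum of $F$. Here and below sums run over odd $k\le N$, and $c_k=4/(\pi k)$. Then
\begin{equation}\label{betaN}
\beta_N:=\sup_\theta\frac1{2\pi}\int_0^{2\pi}\mathbf 1_{\{\sin^2t\le\sin^2\theta+1/N\}}\,|F_N(\theta+t)-F_N(\theta-t)|^2\,dt\longrightarrow0.
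\end{equation}
Indeed, $F_N\to F$ in $L^2$, and the set of $t\in[0,2\pi]$ with $0\le\sin^2t-\sin^2\theta\le1/N$ has measure $O(N^{-1/2})$, uniformly in $\theta$. We now place such a string along a geodesic.

\subsection{Standing Gaussian beams}
Fix a ray $\gamma$. Let $n=\dim M-1$, let $e_1,\dots,e_n$ be a parallel orthonormal frame normal to $\gamma$, and put $\Phi(s,y)=\exp_{\gamma(s)}\sum y_je_j(s)$. For $s$ bounded and $y$ small, $\Phi$ is a local diffeomorphism. For $f$ supported in such a region, let $\Phi_*f(x)$ be the sum of $f$ over the preimages of $x$. This operation is bounded on $L^2$ and commutes with the Laplacian. In these Fermi coordinates
\[
g^{ss}=1+R(s)y\cdot y+O(|y|^3),\qquad g^{sj}=O(|y|^2),\qquad g^{ij}=\delta_{ij}+O(|y|^2),
\]
where $Y''+RY=0$ is the Jacobi equation. Let $X,S$ be its matrix solutions with $X(0)=S'(0)=\mathrm{Id}$ and $X'(0)=S(0)=0$. The zeros of $\det X$ are focal points, so they are isolated. When $n=0$ all determinants are $1$.

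For $\eta>0$ put $Y_k=X+i(\eta/k)S$. Constancy of Wronskians gives $Y_k^*Y_k'-(Y_k')^*Y_k=2i(\eta/k)\mathrm{Id}$ and $Y_k^TY_k'=(Y_k')^TY_k$. So $Y_k$ is invertible, $\Gamma_k=Y_k'Y_k^{-1}$ is symmetric, and
\[
\Gamma_k'+\Gamma_k^2+R=0,\qquad \Im\Gamma_k=(\eta/k)(Y_kY_k^*)^{-1}.
\]
Let $0\le\zeta\le1$ be smooth, radial, compactly supported in $\{|y|<1\}$ and equal to $1$ near $0$. Following \cite{Ral82}, define
\[
u_k=\Big(\frac{\lambda\eta}{\pi}\Big)^{n/4}(\det Y_k(s))^{-1/2}\,e^{ik\lambda(s+\frac12\Gamma_k(s)y\cdot y)}\,\zeta(\lambda^{1/3}y),
\]
using the continuous square root equal to $1$ at $s=0$. The frequency $\lambda$ always tends to infinity with all other parameters fixed. Note that $\int|u_k|^2dy$ is at most $1$ and tends to $1$.

Given $\chi\in C_c^\infty(\R;[0,1])$ and $\omega\in\{1,i\}$, set
\begin{align*}
\Psi_\lambda&=\Phi_*\Re\sum\frac{\bar\omega c_k}{k\lambda}\big(\chi(s+t)e^{ik\lambda t}+\chi(s-t)e^{-ik\lambda t}\big)u_k,\\
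f_\lambda&=\Re\sum i\bar\omega c_k\big(\chi(s+t)e^{ik\lambda t}-\chi(s-t)e^{-ik\lambda t}\big)u_k.
\end{align*}
Then $\int|f_\lambda|^2dy\le C_N:=(2\sum c_k)^2$. Let $\psi_\lambda$ solve \eqref{WE} with the data of $\Psi_\lambda$ at $t=0$. Where $\det X\neq0$, put
\[
\phi=s+\tfrac12X'X^{-1}y\cdot y,\qquad \Ac=(\lambda\eta/\pi)^{n/4}|\det X|^{-1/2}e^{-\lambda\eta|X^{-1}y|^2/2},
\]
so that $\int\Ac^2dy=1$.

\begin{lemma}\label{beams}
\begin{enumerate}
\item $\|\p_t\psi_\lambda-\Phi_*f_\lambda\|=O(\lambda^{-1/2})$, locally uniformly in $t$.
\item Let $G$ be a compact subset of $\{\omega^2\det X>0\}$. For small $\eta$, $s\in G$ and $\chi(s+t)=\chi(s-t)=1$,
\[
\big\|f_\lambda\pm\Ac\,\big(F_N(\lambda\phi+\lambda t)-F_N(\lambda\phi-\lambda t)\big)\big\|_{L^2(dy)}\le C\eta+o(1),
\]
uniformly in $s,t$. The sign depends only on $s$, and $C$ is independent of $\eta$ and $\lambda$.
\item If all geodesics of $M$ are closed, $\Phi_*f_\lambda$ is periodic in $t$, with a period $\tau$ depending only on $M$.
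\end{enumerate}
\end{lemma}

\begin{proof}
1) Write $\mu=k\lambda$ and $u_k=e^{i\mu s}v$. The cutoff $\zeta$ contributes exponentially small errors. In $L^2$, a factor $y$ applied to $v$ costs $O(\lambda^{-1/2})$, $\p_y$ costs $O(\lambda^{1/2})$, and $\p_s$ costs $O(1)$. The form of the metric therefore gives
\[
(\Delta_g+\mu^2)u_k=e^{i\mu s}\big(2i\mu\p_s+\Delta_y-\mu^2Ry\cdot y\big)v+O(\lambda^{1/2}).
\]
Since $(\log\det Y_k)'=\operatorname{tr}\Gamma_k$, the main term is $-\mu^2\big((\Gamma_k'+\Gamma_k^2+R)y\cdot y\big)u_k=0$. Also $\langle\nabla s,\nabla u_k\rangle=i\mu u_k+O(1)$. So when $\p_t^2-\Delta_g$ is applied to $\chi(s\pm t)e^{\pm i\mu t}u_k$, the two terms $2i\mu\chi'e^{\pm i\mu t}u_k$ cancel and the result is $O(\lambda^{1/2})$. Thus $(\p_t^2+A)\Psi_\lambda=O(\lambda^{-1/2})$. The claim follows from the energy inequality and $\p_t\Psi_\lambda=\Phi_*f_\lambda+O(\lambda^{-1})$.

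2) The Wronskian identity $X^TS'-(X')^TS=\mathrm{Id}$ gives, uniformly on $G$,
\[
\Gamma_k=X'X^{-1}+i(\eta/k)(XX^T)^{-1}+O(\eta^2).
\]
With $w=\sqrt{\lambda\eta}\,y$, the exponent of $u_k$ is therefore $ik\lambda\phi-\frac12|X^{-1}w|^2+O(\eta|w|^2)$. Moreover $(\det Y_k)^{-1/2}=\pm\omega|\det X|^{-1/2}+O(\eta)$. This square root is a continuous function of $s$ and $\eta/k>0$, so for small $\eta$ the sign is independent of $k$. Hence $\bar\omega u_k=\pm\Ac e^{ik\lambda\phi}+O(\eta)+o(1)$ in $L^2(dy)$. Now sum over $k$.

3) By Wadsley's theorem \cite{W}, if all geodesics of a connected manifold are closed then they have a common period $\tau_0$. Normal Jacobi fields along $\gamma$ are then $\tau_0$-periodic. The frame returns to an orthogonal transform of itself, so $\det Y_k(s+\tau_0)=\pm\det Y_k(s)$, and $(\det Y_k)^{-1/2}$ has period $\tau=4\tau_0$. If $O$ is the holonomy over time $\tau$, then $\Phi(s+\tau,y)=\Phi(s,Oy)$ and $OY_k(s+\tau)=Y_k(s)$. Therefore $u_k(s+\tau,y)=e^{ik\lambda\tau}u_k(s,Oy)$, and each $\Phi_*\big(\chi(s\pm t)e^{\pm ik\lambda t}u_k\big)$ has period $\tau$.
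\end{proof}

\subsection{Construction of the damped set}
Let $I\ni0$ be a compact interval, and let $J$ be a compact interval containing the supports of $\chi(\cdot\pm t)$ for $t\in I$. Assume that $\gamma':J^+\to TM$ is injective, where $J^+=J+[-|I|,|I|]$. We never have $\gamma'(s)=-\gamma'(s')$, since $\gamma'$ would then vanish at $(s+s')/2$. So the self-intersections of $\gamma|_{J^+}$ are not tangential, and their parameters form a finite set $\Xc\subset J^+$.

Let $Z\subset\inter J\times\R$ be open. Let $P\subset J\times\R$ be compact, with
\[
\chi(s+t)=\chi(s-t)=1,\qquad\omega^2\det X(s)>0,\qquad s\notin\Xc\qquad\text{for }(s,t)\in P.
\]
Let $G$ be the projection of $P$ to the $s$-axis. Fix $\rho>0$ so small that each point of $\Phi(G\times\{|y|\le\rho\})$ has exactly one preimage in $J\times\{|y|\le\rho\}$. Define the closed set $K_\lambda=K_\lambda^0\cup K_\lambda^1$ by
\begin{align*}
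K_\lambda^0&=(M\times I)\setminus\{(\Phi(s,y),t):(s,t)\in Z,\ |y|<\lambda^{-1/3}\},\\
K_\lambda^1&=\{(\Phi(s,y),t):(s,t)\in P,\ t\in I,\ |y|\le\rho,\ \sin^2\lambda t\le\sin^2\lambda\phi+1/N\}.
\end{align*}
That is, we remove a thin tube over $Z$ and put back a checkerboard over $P$. The unprotected part of the beam lies over
\[
\Ec=\{(s,t)\in(J\times I)\setminus Z:\chi(s+t)+\chi(s-t)>0\}.
\]

\begin{lemma}\label{sets}
\begin{enumerate}
\item Suppose that, in every interval $I'\subset I$ of a given length, each line $\ell(t)=s_1\pm t$ satisfies $(\ell(t),t)\in\inter P\cup(\R^2\setminus\overline Z)$ on a set of measure at least $c$. Then
\[
\liminf_{\lambda\to\infty}\ \inf_{\sigma,I'}|\{t\in I':(\sigma(t),t)\in K_\lambda\}|\ge c/2,
\]
where $\sigma$ runs over all rays.
\item For small $\eta$, with $C$ independent of $\eta$,
\[
\limsup_{\lambda\to\infty}\frac1{E(\psi_\lambda)}\iint_{K_\lambda}|\p_t\psi_\lambda|^2\le\frac{C_N|\Ec|+2\beta_N|I||G|+C\eta^2}{\int\chi^2}.
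\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) By compactness it suffices to consider a sequence $\lambda\to\infty$, intervals converging to some $I'$, and rays $\sigma_\lambda$ converging in $C^1(I)$ to a ray $\sigma$. If $\sigma|_I$ is nowhere tangent to $\gamma|_J$, it meets $\gamma(J)$ at finitely many times. At any other time $(\sigma_\lambda(t),t)\in K_\lambda^0$ for large $\lambda$, and Fatou's lemma gives the lower bound $|I'|$.

Otherwise $\sigma=\gamma\circ\ell$ for a line $\ell$ with $\ell(I)\subset J^+$. If $(\ell(t),t)\notin\overline Z$ and $\ell(t)\notin\Xc$, then again $(\sigma_\lambda(t),t)\in K_\lambda^0$ for large $\lambda$. It remains to show that $(\sigma_\lambda(t),t)\in K_\lambda^1$ during asymptotically at least half of any compact interval on which $(\ell(t),t)\in\inter P$.

On such an interval $\sigma_\lambda=\Phi(s_\lambda,y_\lambda)$ with $(s_\lambda,y_\lambda)\to(\ell,0)$ in $C^1$. So the derivative of $\phi(s_\lambda,y_\lambda)$ tends uniformly to $\pm1$. On each subinterval of length $\pi/\lambda$ we thus have $\pm\lambda\phi=\lambda t+\theta+o(1)$ for a constant $\theta$, uniformly over the subintervals. By \eqref{sines},
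\[
\sin^2\lambda\phi-\sin^2\lambda t=\sin\theta\,\sin(2\lambda t+\theta)+o(1).
\]
For large $\lambda$ this is at least $-1/N$ on half of the subinterval.

2) Suppose $h_\lambda$ is supported in $J\times\{|y|<\lambda^{-1/3}\}$ and $\int|h_\lambda|^2dy$ is uniformly bounded. Then
\begin{equation}\label{isom}
\|\Phi_*h_\lambda\|=\|h_\lambda\|_{L^2(ds\,dy)}+o(1).
\end{equation}
Indeed, the part of $h_\lambda$ over a small neighborhood of $\Xc$ has small norm. On the rest of the tube $\Phi$ is injective for large $\lambda$, with Jacobian $1+o(1)$. The same applies to gradients.

At $t=0$ the derivatives of $\Psi_\lambda$ in $t$ and $y$ are $o(1)$ in $L^2$. Its derivative in $s$, before applying $\Phi_*$, is $\Re\sum2i\bar\omega c_k\chi u_k+o(1)$. After the substitution $w=\sqrt{\lambda\eta}\,y$, the Riemann--Lebesgue lemma in $s$ removes all oscillating products. Hence
\[
E(\psi_\lambda)\to\sum c_k^2\int\chi^2\ge\int\chi^2.
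\]

By Lemma \ref{beams} we may replace $\p_t\psi_\lambda$ by $\Phi_*f_\lambda$. On $K_\lambda^0$ this equals $\Phi_*(\mathbf 1_\Ec f_\lambda)$, so by \eqref{isom} the integral over $K^0_\lambda$ is at most $C_N|\Ec|+o(1)$. On $K_\lambda^1$ only one preimage contributes, and part 2 of Lemma \ref{beams} applies. Integrate first in $t$ using \eqref{betaN}, then in $y$ and $s$. The result is at most $2\beta_N|I||G|+C\eta^2+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
\emph{Case 1: some geodesic $\gamma$ is not closed.} Then $\gamma'$ is injective on $\R$. The cancellation is available for only one sign of $\det X$, so we first choose that sign. We claim that there are $\omega\in\{1,i\}$ and $T_1>0$ such that for every $L$ there is an $s_0$ with
\begin{equation}\label{parity}
|J'\cap\{\omega^2\det X>0\}|\ge1\quad\text{for all intervals $J'\subset[s_0,s_0+L]$ of length $T_1$.}
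\end{equation}
If for some $T_1$ every interval of length $T_1$ meets $\{\det X>0\}$ in measure at least $1$, take $\omega=1$. If not, there are intervals of every length which meet this set in measure less than $1$. Since $\det X\ne0$ almost everywhere, these intervals satisfy \eqref{parity} with $\omega=i$ and $T_1=2$.

Put $T_0=T_1+1$ and $I=[0,T]$. Let $\chi=1$ on $[s_0-T,s_0+L+T]$, with support within distance $1$ of this interval. Take
\[
J=[s_0-2T-1,\,s_0+L+2T+1],\qquad Z=(s_0,s_0+L)\times\R,\qquad P=G\times I.
\]
Here $G$ is a finite union of closed intervals which lies in $\{s\in[s_0,s_0+L]\setminus\Xc:\omega^2\det X>0\}$ and omits from that set a measure less than $1/2$.

An interval of length $T_0$ has either length at least $1$ outside $[s_0,s_0+L]$, or length at least $T_1$ inside it. So by \eqref{parity}, part 1 of Lemma \ref{sets} applies with $c=1/2$, and we may take $c_0=1/5$. The bound in part 2 is at most
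\[
2T\beta_N+\frac{2T(2T+1)C_N}{L}+C\eta^2.
\]
Choose in turn $N$ large, $L$ large, $\eta$ small and $\lambda$ large. Then normalize $\psi_\lambda$ and take $K=K_\lambda$.

\emph{Case 2: all geodesics are closed.} Take any $\gamma$, $\omega=1$, and $a>0$ so small that $\gamma$ is injective and $\det X>0$ on $[-5a,5a]$. For $0<\kappa<a/2$ let $\chi=1$ on $[-a-\kappa,a+\kappa]$, with support in $[-a-2\kappa,a+2\kappa]$. Take $I=[-a,a]$, $J=[-3a,3a]$, and
\[
Z=\{|s|<3a,\ \min_\pm|s\pm t|<a\},\qquad P=\{\max_\pm|s\pm t|\le a+\kappa\}.
\]
Consider $\ell(t)=s_1\pm t$. If $|s_1|\le a$, then $(\ell(t),t)\in\inter P$ whenever $|s_1\pm2t|\le a$, and these $t$ form an interval of length $a$ in $I$. If $|s_1|>a$, then $(\ell(t),t)\notin\overline Z$ unless $|s_1\pm2t|\le a$. So part 1 of Lemma \ref{sets} applies with $I'=I$ and $c=a$.

Since $|\Ec|\le16a\kappa$, the bound in part 2 is at most $4a\beta_N+8C_N\kappa+C\eta^2$. It is as small as we wish after choosing $N$, $\kappa$ and $\eta$ in that order. Let $K$ be the union of the time translates of $K_\lambda$ by $\tau\mathbb Z$, intersected with $M\times[0,T]$. By parts 1 and 3 of Lemma \ref{beams}, the finitely many translates involved carry the same integral of $|\p_t\psi_\lambda|^2$ up to $o(1)$. The proposition follows with $T_0=\tau+2a$ and $c_0=a/3$.
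\end{proof}

\subsection{Failure of decay rates: Proof of Theorem \ref{sharp}}
For $T\ge T_0$ apply Proposition \ref{block} with $\e=1/8$, and add the null set $M\times\{0,T\}$ to $K$. Choose a smooth $W_T:M\times[0,T]\to[0,1]$ equal to $1$ near $K$, and supported so close to $K$ that $\iint W_T|\p_t\psi|^2\le1/4$. By \eqref{energy} and Lemma \ref{compare},
\begin{equation}\label{half}
\|U_{W_T}(T,0)\|^2\ge1/2.
\end{equation}
Build $W$ by placing such blocks one after another, possibly separated by blocks of length at least $T_0$ on which $W=1$. Then $W$ is smooth. Every interval of length $2T_0$ contains an interval of length $T_0$ lying in a single block, so $\Li(W)\ge c_0/(2T_0)$.

1) Put $s_1=0$ and choose $s_{j+1}\ge s_j+T_0$ with $r(s_{j+1})\le e^{-4s_j}/j$. Place $W_{s_{j+1}-s_j}$ on $[s_j,s_{j+1}]$. By \eqref{half} and \eqref{prop},
\[
\|U_W(s_{j+1},0)\|^2\ge\tfrac12e^{-4s_j}\ge\tfrac j2\,r(s_{j+1}).
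\]
The uniform boundedness principle, applied to $r(s_j)^{-1/2}U_W(s_j,0)$, gives the solution.

2) Use the blocks $W_{jT_0}$, $j\ge1$. Before the $j$th one, keep $W=1$ until $\Theta$ stays above $\sup|\nabla_{x,t}W_{jT_0}|$. Then \eqref{half} rules out \eqref{decay}.

3) Let $Av=\lambda^2v$ with $\lambda>0$ and $\|v\|=1$, and let $\psi=v\cos\lambda t$. Let $W(t)$ be a sum of smooth nonnegative bumps of integral $1$, the $j$th supported within distance $h_j$ of $j\pi/\lambda$, where $\sum h_j^2\le1/(8\lambda^2)$. Then $\Li(W)>0$ and the integrals of $W$ over unit intervals are bounded. By \eqref{energy} and Lemma \ref{compare}, the solution with the initial data of $\psi$ satisfies
\[
E(u,t)\ge\lambda^2/2-2\lambda^4\textstyle\sum h_j^2\ge\lambda^2/4
\]
for all $t$. \qed

\section{Proof of the Wave Observability Inequality}\label{s:obs}
The boundary may again be nonempty. We argue by compactness. A weak limit of the weights may be supported on a nowhere dense set of times, so it does not provide an open observation region. We show instead that at a single suitable time the Cauchy data vanish locally in the limit. Finite speed of propagation then produces an open region.

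\begin{lemma}\label{trig}
Let $I$ be an interval of length $h$, and let $b:I\to[0,1]$ be measurable with average $\mu$. For $\lambda\ge\pi/h$ and $\theta\in\R$,
\[
\int_Ib(t)\sin^2(\lambda t+\theta)\,dt\ge\mu^3h/32.
\]
\end{lemma}

\begin{proof}
The interval $I$ is covered by at most $2\lambda h/\pi$ periods of $|\sin(\lambda t+\theta)|$. In each of them, this function is less than $\kappa$ on a set of measure at most $\pi\kappa/\lambda$. So the integral is at least $\kappa^2(\mu-2\kappa)h$. Take $\kappa=\mu/4$.
\end{proof}

\begin{lemma}\label{local}
Let $a\in C^\infty(M;\R)$ have zero normal derivative on $\p M$. Let $b_n:[0,T]\to[0,1]$ converge weak-$*$ to $b$. Let $\psi_n$ be real solutions of \eqref{WE} whose data converge weakly in $H\times L^2$ to those of a solution $\psi$, and suppose
\[
\int_0^Tb_n(t)\|a\p_t\psi_n(t)\|^2\,dt\to0.
\]
Let $\tau\in(0,T)$ be a Lebesgue point of $b$ with $b(\tau)>0$. Then
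\begin{enumerate}
\item $a\p_t\psi(\tau)=0$ in $L^2$ and $a\p_t^2\psi(\tau)=0$ in $H'$;
\item if $\psi=0$, then $E(a\psi_n,\tau)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) For $\varphi\in L^2$, the functions $|\langle a\p_t\psi_n(t),\varphi\rangle|^2$ converge boundedly, hence in $L^1(0,T)$, to $|\langle a\p_t\psi(t),\varphi\rangle|^2$. So $\int b\,|\langle a\p_t\psi,\varphi\rangle|^2dt=0$. Summing over an orthonormal basis shows that $a\p_t\psi(t)=0$ for almost every $t$ with $b(t)>0$. Such times accumulate at $\tau$. As $a\p_t\psi\in C^1(\R;H')$, this function and its derivative vanish at $\tau$.

2) Let $z_n$ solve \eqref{WE} with the data of $a\psi_n$ at time $\tau$. Multiplication by $a$ preserves the boundary condition, and
\[
(\p_t^2+A)(a\psi_n)=-2\nabla a\cdot\nabla\psi_n-(\Delta_ga)\psi_n
\]
is bounded in $L^\infty(0,T;L^2)$. By the energy inequality, $\|\p_tz_n(t)-a\p_t\psi_n(t)\|\le C|t-\tau|$. So for small $h$, with $C$ independent of $h$,
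\begin{equation}\label{up}
\limsup_n\int_\tau^{\tau+h}b_n\|\p_tz_n\|^2\,dt\le C^2h^3.
\end{equation}

Expand $z_n$ in real orthonormal eigenfunctions of $A$, with eigenvalues $\lambda_j^2$. If $\lambda_j>0$ and the $j$th mode has energy $E_{j,n}$, its coefficient in $\p_tz_n$ has the form $\sqrt{2E_{j,n}}\sin(\lambda_jt+\theta_{j,n})$. The data of $z_n$ tend weakly to $0$, so the energy in the finitely many modes with $\lambda_j<\pi/h$ tends to $0$. Apply Lemma \ref{trig} to the other modes. If $\mu_h$ is the average of $b$ over $[\tau,\tau+h]$, then \eqref{up} gives
\[
\frac{\mu_h^3h}{16}\limsup_nE(z_n)\le C^2h^3.
\]
Now $E(z_n)=E(a\psi_n,\tau)$ does not depend on $h$, and $\mu_h\to b(\tau)>0$. Let $h\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obs}]
Choose finitely many balls $B_i=B(x_i,r_i)$ covering $M$, and functions $a_i\in C^\infty(M;[0,1])$, such that $a_i=1$ on $B(x_i,3r_i)$, $a_i$ is supported in $B(x_i,\delta/2)$, and $a_i$ has zero normal derivative on $\p M$. At a boundary point one uses a product cutoff in boundary normal coordinates.

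Suppose the proposition fails. Then there are admissible weights $V_n$ and real solutions $\psi_n$ with $E(\psi_n)=1$ and $\iint V_n|\p_t\psi_n|^2\to0$. Subtracting constants, we may assume $\psi_n(0)\perp\ker A$, so the data are bounded in $H\times L^2$. Put $b_{i,n}(t)=\inf_{B(x_i,\delta/2)}V_n(\cdot,t)$. Then
\begin{equation}\label{bin}
b_{i,n}a_i^2\le V_n,\qquad b_{i,n}(t)\ge(V_n)_\delta^-(x,t)\quad\text{for }x\in B_i.
\end{equation}
Pass to a subsequence so that $b_{i,n}\to b_i$ weak-$*$ for each $i$, and the data of $\psi_n$ converge weakly to those of a solution $\psi$. By the first inequality in \eqref{bin}, Lemma \ref{local} applies to each $a_i$.

Let $S_i$ be the set of Lebesgue points of $b_i$ in $(0,T)$ at which $b_i>0$. Choose a finite set $S_i'\subset S_i$ such that the intervals $(\tau-r_i,\tau+r_i)$, $\tau\in S_i'$, cover $S_i$. Define the relatively open set
\[
Q=\bigcup_i\bigcup_{\tau\in S_i'}Q_{i,\tau},\qquad Q_{i,\tau}=B_i\times\{t\in(0,T):|t-\tau|<r_i\}.
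\]
For a fixed ray $\gamma$, the second inequality in \eqref{bin} and weak-$*$ convergence give
\[
\sum_i\int_0^Tb_i(t)\mathbf 1_{B_i}(\gamma(t))\,dt\ge c.
\]
So $\gamma(t)\in B_i$ for some $i$ and some $t\in S_i$, and then $(\gamma(t),t)\in Q$. Thus Theorem \ref{open} applies to $Q$.

By finite speed of propagation, a solution whose data at time $\tau$ vanish on $B(x_i,3r_i)$ vanishes on $Q_{i,\tau}$. By duality this also holds for data in $L^2\times H'$. Part 1 of Lemma \ref{local} therefore shows that the solution $\p_t\psi$ vanishes on $Q$. Theorem \ref{open} gives $E(\psi)=0$, so $\psi=0$ by our normalization.

Part 2 of Lemma \ref{local} now applies. On $Q_{i,\tau}$, $\psi_n$ agrees with the solution having the data of $a_i\psi_n$ at time $\tau$, and the energy of that solution tends to $0$. There are finitely many sets $Q_{i,\tau}$, so $\iint_Q|\p_t\psi_n|^2\to0$. By Theorem \ref{open}, $E(\psi_n)\to0$, a contradiction.
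\end{proof}

\section{Upper bounds on uniform stabilization rates}\label{s:upper}
\subsection{Exponential decay: Proofs of Theorems \ref{general} and \ref{main}}
\begin{proof}[Proof of Theorem \ref{general}, part 2]
Choose $T$ with $c=TL(\min(W_\delta^-,1),T)>0$. Proposition \ref{obs} applies to every translate of $\min(W,1)$, with one constant. Let $u$ solve \eqref{DW}, let $\psi$ solve \eqref{WE} with the same data at $t_0$, and put $I=[t_0,t_0+T]$. By Lemma \ref{compare} and \eqref{energy},
\[
E(u,t_0)\le C\int_I\!\int_MW|\p_t\psi|^2\le\frac C2\Big(1+2\int_Im\Big)^2\big(E(u,t_0)-E(u,t_0+T)\big).
\]
So $E(u,t_0+T)\le qE(u,t_0)$, where $q<1$ depends on $W$ only through $T$, $\delta$, $c$ and $\sup_{t_0}\int_Im$. Iteration and monotonicity of the energy give \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $W_\delta^-\le W\le W_\delta^+$, so Assumption \ref{osc} gives $\Li(W_\delta^\pm)\to\Li(W)$ as $\delta\to0$. By part 1 of Theorem \ref{general}, \eqref{decay} implies $\Li(W)>0$.

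Conversely, if $\Li(W)>0$, fix $\delta$ with $\Li(W_\delta^-)>0$. For $K\ge1$,
\[
K\min(W_\delta^-,1)\ge\min(W_\delta^-,K)\ge W_\delta^--(m-K)_+.
\]
Taking $K$ large and using Assumption \ref{UI} gives $\Li(\min(W_\delta^-,1))>0$. That assumption also bounds $\int_{t_0}^{t_0+1}m$ uniformly. So part 2 of Theorem \ref{general} applies.
\end{proof}

\subsection{The best rate: Proof of Theorem \ref{rate}}
Here $\p M=\emptyset$. For smooth damping the next lemma goes back to \cite{RT75,Leb}.

\begin{lemma}\label{ess}
Let $0\le V\in L^1(0,T;C(M))$. The supremum of $\limsup_n\|U_V(T,0)z_n\|^2$ over weakly null sequences of unit vectors $z_n$ equals $\exp\big(-2\inf_\gamma\int_0^TV(\gamma(t),t)\,dt\big)$.
\end{lemma}

\begin{proof}
By \eqref{prop} both quantities are continuous in $V$, so we may assume that $V$ is smooth. Let $u$ be the solution with data $z_n$, with $n$ suppressed. Put $\Lambda=\sqrt A$ and $w_\pm=\p_tu\pm i\Lambda u$. Then
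\[
\|w_+\|^2+\|w_-\|^2=4E(u,t),\qquad\p_tw_\pm=\pm i\Lambda w_\pm-V(w_++w_-).
\]
For each $t$, $w_\pm(t)$ is weakly null in $L^2$ and so tends to $0$ in $H^{-1}$. Below, $o(1)$ denotes terms which tend to $0$ boundedly on $[0,T]$.

Let $\varphi^t$ be the Hamilton flow of $|\xi|_g$, let $\pi$ be the projection to $M$, and put
\[
q_\pm(t,x,\xi)=\exp\Big(-2\int_t^TV\big(\pi\varphi^{\mp(s-t)}(x,\xi),s\big)\,ds\Big).
\]
Then $\p_tq_\pm\mp\{|\xi|_g,q_\pm\}=2Vq_\pm$. Let $Q_\pm(t)$ be smooth families of self-adjoint pseudodifferential operators of order $0$ with these principal symbols and with $Q_\pm(T)=\mathrm{Id}$. The operators $\p_tQ_\pm\pm i[Q_\pm,\Lambda]-Q_\pm V-VQ_\pm$ have order $-1$. Hence
\[
\frac d{dt}\sum_\pm\langle Q_\pm w_\pm,w_\pm\rangle=\Re\langle Bw_+,w_-\rangle+o(1),\qquad B=-2(VQ_++Q_-V).
\]
The cross term integrates to $o(1)$, because
\[
\frac d{dt}\big\langle B(1+A)^{-1/2}w_+,w_-\big\rangle=2i\langle Bw_+,w_-\rangle+o(1)
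\]
and the quantity differentiated is $o(1)$. Therefore $4E(u,T)=\sum_\pm\langle Q_\pm(0)w_\pm(0),w_\pm(0)\rangle+o(1)$. G\aa rding's inequality gives the upper bound $\max q_\pm(0,\cdot)$. Wave packets concentrating at a maximum point attain it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $\mathcal N(T)=\sup_{s\ge0}\|U_W(s+T,s)\|^2$. By Lemma \ref{ess}, $\mathcal N(T)\ge e^{-2T\Li(W)}$, so $\alpha\le2\Li(W)<\infty$.

By \eqref{prop}, each limit damping inherits \eqref{decay} on all of $\R$, for any $0\le c<\alpha$. Suppose $\beta<c<\alpha$, and $u$ solves a limit equation with $e^{\beta t}E(u,t)$ bounded. Then
\[
E(u,0)\le Ce^{-cT}E(u,-T)\le C'e^{(\beta-c)T}\to0\quad\text{as }T\to\infty.
\]
So $u$ has zero energy, which proves $\alpha\le D$.

Now suppose $\alpha<2\Li(W)$. We construct an admissible solution with $\beta=\alpha$. The first step is to find times at which $e^{\alpha t}E$ is almost maximal over a long window. Since $\mathcal N$ is submultiplicative, the definition of $\alpha$ forces $\mathcal N(T)\ge e^{-\alpha T}$. So for each $T$ there are $s\ge0$ and a solution $u$ such that $h(t)=\alpha t+\log E(u,t)$ satisfies $h(s+2T)\ge h(s)-1$. For $\e>0$ the definition of $\alpha$ also gives
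\[
h(t')-h(t)\le\e(t'-t)+C_\e\qquad(t\le t'),
\]
with $C_\e$ independent of $u$. Use this from $s$ to $t$ and from $s+T$ to $s+2T$. For $T$ large and $t\in[s,s+2T]$ we obtain
\[
h(t)\le h(s+T)+3\e T+2C_\e+1\le h(s+T)+4\e T.
\]
Let $t^*$ maximize $h(t)-8\e|t-s-T|$ on $[s,s+2T]$. Then $|t^*-s-T|\le T/2$, and
\[
h(t^*+t)\le h(t^*)+8\e|t|\qquad\text{for }|t|\le T/2.
\]

Let $\e\to0$ and $T\to\infty$, shift time by $t^*$, and normalize. This gives $t_n\to\infty$ and trajectories $z_n(t)$ in the energy space, for the dampings $W(\cdot,t_n+\cdot)$, with
\[
\|z_n(0)\|=1,\qquad\limsup_ne^{\alpha t}\|z_n(t)\|^2\le1\quad\text{for every }t\in\R.
\]
By precompactness and a diagonal argument, we may assume that these dampings converge to a limit damping $V$, and that $z_n(0)\rightharpoonup z$. By \eqref{prop} the propagators and their inverses converge in norm. So $z_n(t)\rightharpoonup U_V(t,0)z$, and $e^{\alpha t}\|U_V(t,0)z\|^2\le1$ for all $t$.

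It remains to see that $z\ne0$. Otherwise $z_n(-T)\rightharpoonup0$ for every $T$. The integral of $V$ along any ray over $[-T,0]$ is at least $TL(W,T)$, so Lemma \ref{ess} gives
\[
1=\lim_n\|U_V(0,-T)z_n(-T)\|^2\le e^{(\alpha-2L(W,T))T}.
\]
This is false for large $T$. Hence $D=\alpha$, and the infimum is attained.
\end{proof}

\section{Examples of damping which is rough in time}\label{s:ex}
\subsection{Persistently excited damping}
For $0<\mu\le T$, a \emph{$(T,\mu)$-signal} is a Borel function $b:[0,\infty)\to[0,1]$ with $\int_t^{t+T}b\ge\mu$ for all $t\ge0$. The next result decides which localized dampings withstand all such signals, the situation considered in \cite{HST}.

\begin{proposition}
Let $0\le a\in C(M)$. The following are equivalent.
\begin{enumerate}
\item \eqref{decay} holds for $W=b(t)a(x)$, for every $(T,\mu)$-signal $b$.
\item No ray spends time at least $\mu$ in $\{a=0\}$ during every interval $[t,t+T]$, $t\ge0$.
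\end{enumerate}
In that case $C$ and $c$ can be chosen independently of $b$.
\end{proposition}

\begin{proof}
If $\gamma$ violates 2, then $b=\mathbf 1_{\{a\circ\gamma=0\}}$ is a signal with $\Li(ba)=0$, and 1 fails by Theorem \ref{main}.

Assume 2. We claim that, for some $n$, $\int_0^nb(t)a(\gamma(t))\,dt\ge1/n$ for all signals and rays. Otherwise a weak-$*$ limit of signals and a locally uniform limit of rays give a signal $b$ and a ray $\gamma$ with $b\cdot(a\circ\gamma)=0$ almost everywhere. Then $\mathbf 1_{\{a\circ\gamma=0\}}\ge b$ almost everywhere, contradicting 2. Translates of signals are signals, and $a$ is uniformly continuous. So the proof of part 2 of Theorem \ref{general} applies with parameters independent of $b$.
\end{proof}

\subsection{Fast oscillation lowers the rate}\label{s:fast}
Let $\p M=\emptyset$, let $Av_j=\lambda_j^2v_j$ with $0<\lambda_j\to\infty$, and fix a small $\e>0$. On $[j^2,(j+1)^2)$ define
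\[
W(t)=2\e\cos^2\theta(t),\qquad\text{where}\quad\theta'=\lambda_j-2\e\cos^2\theta\sin2\theta,\quad\theta(j^2)=0.
\]
If $\varrho'=-2W\varrho\sin^2\theta$, then $u=\varrho\cos\theta\,v_j$ has $\p_tu=-\lambda_j\varrho\sin\theta\,v_j$ and solves \eqref{DW} on this interval. Its energy satisfies $(\log E)'=-2\e\sin^22\theta$. As $\theta'=\lambda_j+O(1)$, the average of $(\log E)'$ over the interval tends to $-\e$. Thus $\alpha\le\e$.

On the other hand, the translates of $W$ converge weak-$*$ to the constant $\e$. So $2\Li(W)=2\e$, and the constant damping $\e$ also has best rate $2\e$. Theorem \ref{main} gives $\alpha>0$, but the formula of Theorem \ref{rate} fails for this $W$, even if limit dampings are taken in the weak sense.

\appendix
\section{Wave equation facts}\label{app}
The first lemma is the comparison of \cite{Har} and \cite[Lemma 3.3]{PS}, stated for damping which is only integrable in time.

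\begin{lemma}\label{compare}
Let $u$ solve \eqref{DW} and $\psi$ solve \eqref{WE}, with the same data at $t_0$. With integrals over $M\times I$, where $I=[t_0,t_0+T]$,
\[
\iint W|\p_tu|^2\le\iint W|\p_t\psi|^2\le\Big(1+2\int_Im\Big)^2\iint W|\p_tu|^2.
\]
\end{lemma}

\begin{proof}
The difference $z=u-\psi$ has zero data and solves $(\p_t^2+A)z=-2W\p_tu$. So
\[
0\le E(z,t_0+T)=2\Re\iint W\p_tu\,\overline{(\p_t\psi-\p_tu)},
\]
and Cauchy--Schwarz gives the first inequality. Also
\[
\sup_I\|\p_tz\|\le2\int_I\|W\p_tu\|\,dt\le2\Big(\int_Im\Big)^{1/2}\Big(\iint W|\p_tu|^2\Big)^{1/2}.
\]
Since $\iint W|\p_tz|^2\le\sup_I\|\p_tz\|^2\int_Im$, the triangle inequality gives the second.
\end{proof}

The next result is \cite[Theorem 1.8]{LRLTT}. Its mean-zero condition on the data is removed in \cite[Lemma 3.3]{K}.

\begin{theorem}\label{open}
Let $Q\subset M\times(0,T)$ be relatively open, and suppose that every ray $\gamma$ has $(\gamma(t),t)\in Q$ for some $t$. Then there is $C$ such that $E(\psi)\le C\iint_Q|\p_t\psi|^2$ for all solutions of \eqref{WE}.
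\end{theorem}

We use two more facts, which hold when there is no contact of infinite order. The compressed generalized bicharacteristic flow is well defined and continuous \cite{MS}; in particular, the set of rays is compact for locally uniform convergence. The microlocal defect measure of a weakly null sequence of solutions of \eqref{WE} is invariant under this flow \cite{Leb,BL,LRLTT}.

\begin{lemma}\label{conc}
Given a ray $\gamma$, an interval $I=[t_0,t_0+T]$ and $\delta>0$, there are solutions $\psi_k$ of \eqref{WE} with $E(\psi_k)=1$ and
\[
\int_I\int_{d(x,\gamma(t))\ge\delta}|\p_t\psi_k|^2\,dx\,dt\to0.
\]
\end{lemma}

\begin{proof}
Suppose first that $\gamma(t_0)$ is an interior point. At time $t_0$ take the data of normalized Gaussian beams along $\gamma$ \cite{Ral82}, supported near $\gamma(t_0)$, with frequency tending to infinity. For $t$ near $t_0$ the solutions do not reach the boundary, and their defect measure is carried by the bicharacteristic over $\gamma$. By invariance this holds for all $t$. So the solutions tend to $0$ in $H^1$ away from the graph of $\gamma$.

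If $\gamma(t_0)\in\p M$, continuity of the flow gives a ray which starts in the interior and stays within $\delta/2$ of $\gamma$ on $I$. Apply the first case to that ray, with $\delta/2$.
\end{proof}

{\footnotesize
\begin{thebibliography}{LRLTT17}
\bibitem[AT26]{AT} N.~Arsenault and M.~Tohaneanu. Local energy decay for non-stationary damped wave operators. arXiv:2606.20879, 2026.
\bibitem[BG20]{BG20} N.~Burq and P.~G\'erard. Stabilization of wave equations on the torus with rough dampings. \emph{Pure Appl. Anal.}, 2:627--658, 2020.
\bibitem[BL01]{BL} N.~Burq and G.~Lebeau. Mesures de d\'efaut de compacit\'e, application au syst\`eme de Lam\'e. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 34:817--870, 2001.
\bibitem[BLR92]{BLR} C.~Bardos, G.~Lebeau, and J.~Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.}, 30:1024--1065, 1992.
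\bibitem[Har89]{Har} A.~Haraux. Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps. \emph{Portugal. Math.}, 46:245--258, 1989.
\bibitem[HMV05]{HMV} A.~Haraux, P.~Martinez, and J.~Vancostenoble. Asymptotic stability for intermittently controlled second-order evolution equations. \emph{SIAM J. Control Optim.}, 43:2089--2108, 2005.
\bibitem[HST12]{HST} F.~Hante, M.~Sigalotti, and M.~Tucsnak. On conditions for asymptotic stability of dissipative infinite-dimensional systems with intermittent damping. \emph{J. Differential Equations}, 252:5569--5593, 2012.
\bibitem[HX26]{HX} B.~Huang and S.~Xiang. Observable symmetry for spacetime observability of wave equations on the interval. arXiv:2609.27507, 2026.
\bibitem[Kle23]{K} P.~Kleinhenz. Sharp conditions for exponential and non-exponential uniform stabilization of the time-dependent damped wave equation. arXiv:2309.15005, 2023.
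\bibitem[KM25]{KM} P.~Kleinhenz and M.~McNulty. Integrated local energy decay for waves with time-dependent damping. arXiv:2510.00179, 2025.
\bibitem[Leb96]{Leb} G.~Lebeau. \'Equation des ondes amorties. In \emph{Algebraic and Geometric Methods in Mathematical Physics}, pages 73--109. Kluwer, 1996.
\bibitem[LRLTT17]{LRLTT} J.~Le~Rousseau, G.~Lebeau, P.~Terpolilli, and E.~Tr\'elat. Geometric control condition for the wave equation with a time-dependent observation domain. \emph{Anal. PDE}, 10:983--1015, 2017.
\bibitem[MS78]{MS} R.~B. Melrose and J.~Sj\"ostrand. Singularities of boundary value problems I, II. \emph{Comm. Pure Appl. Math.}, 31:593--617, 1978, and 35:129--168, 1982.
\bibitem[MV02]{MV} P.~Martinez and J.~Vancostenoble. Stabilization of the wave equation by on-off and positive-negative feedbacks. \emph{ESAIM Control Optim. Calc. Var.}, 7:335--377, 2002.
\bibitem[NWX25]{NWX} J.~Niu, M.~Wang, and S.~Xiang. Symmetry conditions for spacetime observability of wave equations on the torus. arXiv:2512.09873, 2025.
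\bibitem[NX26]{NX} J.~Niu and S.~Xiang. Asymptotic observable symmetry for spacetime observability of waves II: Smooth bounded domains. arXiv:2610.35610, 2026.
\bibitem[PS19]{PS} L.~Paunonen and D.~Seifert. Asymptotics for periodic systems. \emph{J. Differential Equations}, 266:7152--7172, 2019.
\bibitem[Ral69]{Ral69} J.~Ralston. Solutions of the wave equation with localized energy. \emph{Comm. Pure Appl. Math.}, 22:807--823, 1969.
\bibitem[Ral82]{Ral82} J.~Ralston. Gaussian beams and the propagation of singularities. \emph{MAA Stud. Math.}, 23:206--248, 1982.
\bibitem[RT74]{RT74} J.~Rauch and M.~Taylor. Exponential decay of solutions to hyperbolic equations in bounded domains. \emph{Indiana Univ. Math. J.}, 24:79--86, 1974.
\bibitem[RT75]{RT75} J.~Rauch and M.~Taylor. Decay of solutions to nondissipative hyperbolic systems on compact manifolds. \emph{Comm. Pure Appl. Math.}, 28:501--523, 1975.
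\bibitem[SS94]{SS} R.~J. Sacker and G.~R. Sell. Dichotomies for linear evolutionary equations in Banach spaces. \emph{J. Differential Equations}, 113:17--67, 1994.
\bibitem[Wad75]{W} A.~W. Wadsley. Geodesic foliations by circles. \emph{J. Differential Geom.}, 10:541--549, 1975.
\bibitem[Xia26]{X} S.~Xiang. Asymptotic observable symmetry for spacetime observability of waves I: The disc. arXiv:2610.31477, 2026.
\end{thebibliography}}
\end{document}
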